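\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sp}{\mathcal{S}^p}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{hp}{Assumption}
\renewcommand{\thehp}{\Alph{hp}}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{The exact cost of searching for a direction when testing the effect of a functional predictor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small We study the nearest neighbor projection test of Patilea, S\'anchez-Sellero and Saumard for the absence of an effect on a functional response. The test maximizes a quadratic form with bandwidth $h$ over the directions of a $p$-dimensional space, and pays a penalty for leaving a preferred direction. Its existing theory requires a penalty much larger than $p\ln n$ and a polylogarithmic $p$. With $L=(p-1)\ln(1/h)$, we show that the smallest penalty giving standard normal critical values has order $\sqrt L+\sqrt h\,L$, and is asymptotic to $\sqrt{2L}$ when $hL\to0$. The upper bounds assume nothing about the law of the predictor, and Gaussian predictors attain them. For all $2\le p=o(n)$ we also find the minimax separation rate against smooth single-index alternatives, with its logarithmic factors, and show that the test achieves it. A multiscale version adapts to the dimension and the smoothness without loss, and detects directional alternatives at the parametric rate. When $p$ is at most a small power of $1/h$, the wild bootstrap is valid for every penalty, including zero.}
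\end{abstract}

\section{Introduction}

Before a regression model is fitted to a sample of curves, it is natural to ask whether the predictor matters at all. For a response $U$ and a predictor $X$ with values in separable Hilbert spaces, this amounts to testing
\begin{equation}\label{h0}
H_0:\quad \E(U\mid X)=0\quad\text{almost surely.}
\end{equation}
Smoothing in the space of $X$ is difficult, so several procedures smooth along one projection of $X$ and let the data choose the projection. The search over projections inflates the statistic under $H_0$. We determine by how much, and what this costs in power.

Lavergne and Patilea (2008), building on Bierens (1990), controlled the search by subtracting a penalty $\alpha_n$ from all directions but one. Patilea, S\'anchez-Sellero and Saumard (2012) carried this idea to functional predictors. The same authors (2016), cited below as PSS, treated functional responses, using nearest neighbor smoothing and directions spanned by $p$ basis functions. They proved that their statistic is asymptotically standard normal, and that the wild bootstrap is valid, when $\alpha_n/(p\ln n)\to\infty$. They assume that $p$ is bounded by a power of $\ln n$, that the bandwidth satisfies $nh^2\to\infty$, that $\|U\|$ has eight moments, and that $\|X\|$ has an exponential moment. Their test detects a fixed departure multiplied by $r_n$ when $r_n^2nh^{1/2}/\alpha_n\to\infty$. The penalties they recommend in practice, between 2 and 5, are far below those covered by this theory.

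Other work avoids the global search. Maistre and Patilea (2014) construct a different smoothing statistic. Lee, Zhang and Shao (2020) use a functional martingale difference divergence and detect directional alternatives of order $n^{-1/2}$. Takeishi (2026), who points to the sensitivity of power to the penalty, replaces the search by a few gradient steps. As for optimality, the minimax rates are classical when the index is known (Ingster and Suslina, 2003; Guerre and Lavergne, 2002). For an unknown index, Lin, Zhao and Liu (2018) obtain detection boundaries in terms of the variance of the inverse regression, a quantity that vanishes for even links. To our knowledge, neither the smallest admissible penalty nor the $L^2$ separation rate for an unknown smooth link and an unknown direction has been determined.

We answer both questions. Put
\[
L=(p-1)\ln(1/h),\qquad t_n=\sqrt L+\sqrt h\,L .
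\]
Under $H_0$ the maximum of the standardized statistic over all directions is $O_\Pb(t_n)$, and it is at most $\{1+o_\Pb(1)\}\sqrt{2L}$ when $hL\to0$. Both bounds are attained when $X$ is Gaussian. With a penalty of smaller order than $t_n$, or below $\sqrt{2L}$ by a fixed factor when $hL\to0$, the normal critical values then reject a true null hypothesis with probability tending to one. For links of smoothness $s$, the minimax separation rate $\rho_n^*$ is given by
\begin{equation}\label{rate}
(\rho_n^*)^2=\left\{\frac{\sqrt{p\ln(n/p)}}{n}\right\}^{4s/(4s+1)}+\frac{p\ln(n/p)}{n},\qquad 2\le p=o(n),
\end{equation}
and the test of PSS attains it once the penalty is reduced. A multiscale version attains it simultaneously for all $p$ and all $s\ge1$, while matching the directional rate of Lee, Zhang and Shao (2020).

Several ingredients come from earlier work. Conditioning on the predictors and counting the orderings induced by projections is the approach of PSS. We replace the count by a covering argument based on Haussler (1995). Johansen and Johnstone (1990) studied the significance of a search over projections by tube formulae. Our Gaussian comparison uses the smooth maximum as in Chernozhukov, Chetverikov and Kato (2013). Related approximations for maxima of degenerate statistics are due to Koike (2019) and Imai and Koike (2025), the latter by exchangeable pairs, which we also use. The minimax lower bound combines Ingster's method with a Hermite expansion, a standard tool for Gaussian single-index models (Damian \emph{et al.}, 2024).

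Section \ref{sec2} defines the statistic. Section \ref{sec3} gives the results under the null hypothesis and under the alternatives, then turns to the bootstrap and to adaptation. All proofs are in the appendix.

\section{The projection-based statistic}\label{sec2}

Let $(U_1,X_1),\dots,(U_n,X_n)$ be independent copies of $(U,X)$, with $U$ in a separable Hilbert space $\mathcal H$. Their law may depend on $n$. Let $x_i\in\R^p$ contain the first $p$ coefficients of $X_i$ in an orthonormal basis, and let $\Sp$ be the unit sphere of $\R^p$. For $\gamma\in\Sp$, let $R_i(\gamma)$ be the rank of $\ip{x_i}{\gamma}$, with ties broken by the indices. Given a kernel $K$ and a bandwidth $h$, set $m=nh$ and
\[
W_{ij}(\gamma)=K\!\left(\frac{R_i(\gamma)-R_j(\gamma)}{m}\right)\quad(i\ne j),\qquad W_{ii}(\gamma)=0 .
\]
Define
\[
S(\gamma)=\sum_{i,j}W_{ij}(\gamma)\ip{U_i}{U_j},\qquad
\widehat v^2(\gamma)=2\sum_{i,j}W_{ij}^2(\gamma)\ip{U_i}{U_j}^2,\qquad
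T(\gamma)=\frac{S(\gamma)}{\widehat v(\gamma)},
\]
with $0/0=0$. Choose a set $B_p\subset\Sp$, a preferred direction $\gamma_0\in B_p$ and a penalty $\alpha_n\ge0$. The test statistic is
\[
T_n=\begin{cases}T(\gamma_0)&\text{if } M_n\le T(\gamma_0)+\alpha_n,\\ M_n&\text{otherwise,}\end{cases}
\qquad\text{where}\quad M_n=\max_{\gamma\in B_p}T(\gamma).
\]
This is the statistic of PSS, apart from a factor $\{n/(n-1)\}^{1/2}$ that affects none of our statements. Note that $M_n-\alpha_n\le T_n\le M_n$. The \emph{normal test} of level $a\in(0,1)$ rejects $H_0$ when $T_n$ exceeds the $(1-a)$-quantile of the standard normal law.

\section{The exact penalty and the optimal rates}\label{sec3}

We work under the following conditions.

\setcounter{hp}{3}
\begin{hp}\label{D}
There are constants $C_0$ and $\nu>4$, not depending on $n$, such that:
\begin{enumerate}
\item[(a)] $\E(\|U\|^2\mid X)\le C_0$ almost surely, $\E\|U\|^\nu\le C_0$, and $\E\ip{U_1}{U_2}^2\ge1/C_0$;
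\item[(b)] either $(L/n)^{1-2/\nu}=o(h+\sqrt{h/L})$, or $U$ is conditionally sub-Gaussian, meaning that $\E\{\exp(\|U\|^2/C_0)\mid X\}\le2$ almost surely.
\end{enumerate}
\end{hp}

\setcounter{hp}{10}
\begin{hp}\label{K}
\begin{enumerate}
\item[(a)] $K$ is a bounded symmetric density, nonincreasing on $[0,\infty)$.
\item[(b)] $p\ge2$, $h\to0$ and $nh\to\infty$.
\end{enumerate}
\end{hp}

For a fixed law, the lower bound in Assumption \ref{D}-(a) only says that $U$ is not identically zero. The first option in Assumption \ref{D}-(b) holds whenever $L=O(nh^2)$ or $L^2=O(nh)$, so these assumptions follow from those of PSS when $p\ge2$. The second option covers bounded and Gaussian responses, and puts no restriction on $p$.

\subsection{A covering lemma}

Counting all the orderings of the projected sample costs a factor $p\ln n$ in the exponent. Most of these orderings give nearly the same matrix $W$. Let $\tau(\gamma,\gamma')$ be the proportion of pairs $i<j$ that $\gamma$ and $\gamma'$ order differently. A $\delta$-net of $B$ is a subset of $B$ that comes within $\tau$-distance $\delta$ of every point of $B$.

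\begin{lem}\label{cover}
For any $x_1,\dots,x_n\in\R^p$, $p\ge2$ and $0<\delta\le1$, every $B\subset\Sp$ has a $\delta$-net with at most $(120/\delta)^{p-1}$ elements. Under Assumption \ref{K}-(a),
\[
\sum_{i,j}|W_{ij}(\gamma)-W_{ij}(\gamma')|\le4K(0)\,n^2\,\tau(\gamma,\gamma').
\]
\end{lem}

The entries of $W$ sum to about $n^2h$. The relevant resolution is therefore $\delta\approx h$, where a net has about $e^L$ points.

\subsection{Behavior under the null hypothesis}

\begin{theor}\label{null}
Suppose that $H_0$ and Assumptions \ref{D} and \ref{K} hold. Then $T(\gamma_0)$ converges in law to a standard normal, and
\[
\max_{\gamma\in B_p}|T(\gamma)|=O_\Pb(t_n).
\]
If $hL\to0$, then $M_n\le\{1+o_\Pb(1)\}\sqrt{2L}$. Consequently, $T_n$ is asymptotically standard normal in each of the following cases:
\[
\text{(i)}\ \ \alpha_n/t_n\to\infty;\qquad\qquad
\text{(ii)}\ \ hL\to0\ \text{ and }\ \liminf\alpha_n/\sqrt{2L}>1.
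\]
\end{theor}

No moment or continuity condition is placed on $X$. The proof is conditional on the predictors, so the basis may be any function of $X_1,\dots,X_n$, such as the empirical principal components. The same holds for our other results on the level. In the lower bounds and the power results, the basis is nonrandom.

We call the law of $(U,X)$ a \emph{Gaussian null model} if $x_1$ is Gaussian with a nonsingular covariance, and $U$ is independent of $X$, with a fixed centered law satisfying Assumption \ref{D}-(a). A Brownian predictor is an example.

\begin{theor}\label{sharp}
Consider a Gaussian null model, with $B_p=\Sp$ and $L\le n$, under Assumptions \ref{D} and \ref{K}.
\begin{enumerate}
\item[(a)] For every $\eta>0$ there is $c>0$ such that $\liminf\Pb(M_n\ge ct_n)\ge1-\eta$.
\item[(b)] If $hL\to0$, then $M_n/\sqrt{2L}\to1$ in probability.
\end{enumerate}
Consequently, the normal test rejects with probability tending to one if $\alpha_n=o(t_n)$, or if $hL\to0$ and $\limsup\alpha_n/\sqrt{2L}<1$.
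\end{theor}

For sub-Gaussian responses, the two theorems give the order of the critical penalty over the whole range $L\le n$. When $hL\to0$ they give its constant, which depends neither on the kernel nor on the law of $U$.

\subsection{Behavior under the alternatives}

Let $F_\gamma$ be the distribution function of $\ip{x_1}{\gamma}$. When it is continuous, $Z_i=F_\gamma(\ip{x_i}{\gamma})$ is uniform on $[0,1]$, and we define the link
\[
f(z)=\E(U_1\mid Z_1=z),\qquad \|f\|_2^2=\int_0^1\|f(z)\|^2dz .
\]
Let $f_J$ be the step function obtained by averaging $f$ over $J$ equal subintervals of $[0,1]$.

\begin{lem}\label{power}
Suppose that Assumption \ref{K}-(a) holds, $\E\|U\|^4\le C_0$, and $F_\gamma$ is continuous. For every $\eta>0$ there is $\epsilon>0$, depending only on $\eta$, $K$ and $C_0$, with the following property. If, for some integer $J\ge1$,
\[
Jh\le\epsilon,\qquad\|f-f_J\|_2\le\epsilon\|f\|_2,\qquad\min\{nh,\ nh^{1/2}\|f\|_2^2\}\ge1/\epsilon,
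\]
then $\Pb\{T(\gamma)\ge\epsilon\,nh^{1/2}\|f\|_2^2\}\ge1-\eta$.
\end{lem}

Consider first the directional alternatives
\begin{equation}\label{dir}
U=U^0+r_n\delta(X),\qquad\E(U^0\mid X)=0,\qquad\E\|U^0\|^4<\infty,\quad0<\E\|\delta(X)\|^4<\infty,
\end{equation}
where the law of $(U^0,X)$ is fixed and $r_n$ is bounded. Say that a fixed vector $\widetilde\gamma$ of finite dimension \emph{reveals} $\delta$ if $F_{\widetilde\gamma}$ is continuous and $\E\{\delta(X_1)\mid\ip{x_1}{\widetilde\gamma}\}\ne0$. By Lemma 3.1-(A) of PSS, the conditional mean given $X$ vanishes if it vanishes given every finite-dimensional projection. A revealing vector therefore exists whenever all the $F_\gamma$ are continuous.

\begin{cor}\label{directional}
Under Assumption \ref{K} and (\ref{dir}), suppose that a revealing vector, padded with zeros, belongs to $B_p$ for all large $n$. Then the normal test is consistent if $r_n^2nh^{1/2}/(1+\alpha_n)\to\infty$.
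\end{cor}

When $hL\to0$, the requirement $r_n^2nh^{1/2}\gg p\ln n$ of PSS thus becomes $r_n^2nh^{1/2}\gg\sqrt{p\ln(1/h)}$. Their conditions $nh^4\to\infty$, on the Lipschitz continuity of $K$, and on Fourier transforms are not needed.

We turn to uniform power. For $s>0$ put $r=\lceil s\rceil-1$. Let $\mathcal C^s$ be the set of $r$ times differentiable $f:[0,1]\to\mathcal H$ with $\|f(z)\|\le1$ and $\|f^{(r)}(z)-f^{(r)}(z')\|\le|z-z'|^{s-r}$. Let $\mathcal A(p,s,\rho)$ be the set of laws with $\E\|U\|^4\le C_0$ for which some $\gamma\in\Sp$ has a continuous $F_\gamma$ and a link $f\in\mathcal C^s$ with $\|f\|_2\ge\rho$. This class contains the single-index models with such links, but it does not require $\E(U\mid X)$ to depend on one index only.

\begin{theor}\label{minimax}
Let $2\le p=o(n)$, and define $\rho_n^*$ by (\ref{rate}).
\begin{enumerate}
\item[(a)] Let Assumption \ref{K}-(a) hold, and let the null laws satisfy Assumption \ref{D}-(a). Suppose that $s\ge1$, or that $s>1/4$ and the null laws are conditionally sub-Gaussian. Let $\rho_n/\rho_n^*\to\infty$. Take $B_p=\Sp$, $h=(\rho_n^*)^{1/s}$, and a penalty allowed by Theorem \ref{null} with $\alpha_n=o\{t_n(\rho_n/\rho_n^*)^2\}$. Then the normal test has asymptotic level $a$, and its power tends to one uniformly over $\mathcal A(p,s,\rho_n)$.
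\item[(b)] Let $s>0$, and let $P_0$ be a Gaussian null model with $\E\|U\|^4\le2C_0/3$. If $\rho_n/\rho_n^*\to0$, then every sequence of tests satisfies
\[
\liminf\Big\{P_0(\text{reject})+\sup_{P\in\mathcal A(p,s,\rho_n)}P(\text{accept})\Big\}\ge1 .
\]
This remains true if the supremum is restricted to single-index models in which $X$ has the same law as under $P_0$.
\end{enumerate}
\end{theor}

The two terms of (\ref{rate}) balance when $p\ln(n/p)$ is of order $n^{1/(2s+1)}$. For fixed $p\ge2$ the rate is $(\sqrt{\ln n}/n)^{2s/(4s+1)}$, against $n^{-2s/(4s+1)}$ for a known index. The logarithm is thus the unavoidable price of not knowing the direction.

\subsection{Practical aspects}

With $n=100$ and $h=n^{-2/9}$, as in the simulations of PSS, $\sqrt{2L}$ is $2.0$ for $p=3$ and $4.3$ for $p=10$. The corresponding values of $p\ln n$ are about $14$ and $46$. The threshold agrees with the range that PSS found empirically, although such bandwidths are too large for a first-order approximation to be accurate. Resampling is the safer calibration, and it turns out to need no penalty at all.

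Let $\zeta_1,\dots,\zeta_n$ be independent of the data and of each other, with a common bounded law of mean zero and variance one. Let $T_n^*$ be the statistic computed from the pairs $(\zeta_iU_i,X_i)$. Write $\Pb^*$ for probability given the data, and $\Pb_X$ for probability given $X_1,\dots,X_n$.

\begin{theor}\label{boot}
There is $\kappa>0$, depending only on $\nu$, such that the following holds. Under $H_0$ and Assumptions \ref{D}-(a) and \ref{K}, if $p\le h^{-\kappa}$, then for every sequence $\alpha_n\ge0$,
\[
\sup_{t\in\R}|\Pb^*(T_n^*\le t)-\Pb_X(T_n\le t)|\to0\quad\text{in probability.}
\]
The test that rejects when $T_n$ exceeds the $(1-a)$-quantile of $T_n^*$ has asymptotic level $a$.
\end{theor}

In particular, any fixed penalty is justified when $p$ is polylogarithmic and $h$ is a negative power of $n$ with $nh\to\infty$.

The choice of $p$ and $h$ can also be left to the data, in the manner of Horowitz and Spokoiny (2001). Let $\mathcal P_n$ be the set of pairs $(p,h)$ with $p\ge2$, $h\in\{1/2,1/4,1/8,\dots\}$ and $L\le nh^2$. With $B_p=\Sp$, define
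\[
\mathcal T_n=\max_{(p,h)\in\mathcal P_n}\frac{M_n(p,h)}{t_n(p,h)} .
\]

\begin{theor}\label{adapt}
Let Assumption \ref{K}-(a) hold.
\begin{enumerate}
\item[(a)] There is a constant $c_a$, depending only on $a$, $K$, $C_0$ and $\nu$, such that $\limsup\Pb(\mathcal T_n>c_a)\le a$ under $H_0$ and Assumption \ref{D}-(a).
\item[(b)] For every $s\ge1$ and every sequence $2\le p=o(n)$, $\mathcal T_n\to\infty$ in probability, uniformly over $\mathcal A(p,s,\rho_n)$, whenever $\rho_n/\rho_n^*\to\infty$.
\item[(c)] Under (\ref{dir}), if some vector reveals $\delta$ and $nr_n^2\to\infty$, then $\mathcal T_n\to\infty$ in probability.
\end{enumerate}
\end{theor}

If $U$ is conditionally symmetric under $H_0$, one may replace $c_a$ by the $(1-a)$-quantile of $\mathcal T_n$ under random sign changes of the $U_i$. The level is then at most $a$ for every $n$. The sign-changed sample always satisfies $H_0$, so by part (a) this quantile is bounded in probability under any alternative obeying Assumption \ref{D}-(a). Hence no power is lost against such alternatives in (b) and (c).

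Some questions remain open. We do not identify the constant in the critical penalty when $hL$ stays away from zero, and we do not claim that Assumption \ref{D}-(b) or the range $p\le h^{-\kappa}$ is the weakest possible. For asymmetric responses, the critical value in Theorem \ref{adapt} depends on the moment bounds. Finally, the power results concern the exact maximum over directions, and say nothing about the cost of computing it.

\section{Appendix: proofs}

The constants $c,C>0$ may change from line to line. Unless stated otherwise, they depend only on $K$, $C_0$, $\nu$ and the law of the multipliers. We write $\E_X$ for expectation given the predictors, and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. For matrices, $\|\cdot\|_F$ and $\|\cdot\|_\op$ are the Frobenius and spectral norms, and $|\cdot|_\infty$ is the largest absolute entry.

By Assumption \ref{K}-(a), each row of $W$ sums to at most $m$, so $\|W\|_\op\le m$. There is $c_K>0$ with $K\ge c_K$ on $[-c_K,c_K]$. Hence the rows of $W$ and of $(W_{ij}^2)$ sum to at least $cm$ when $m$ is large and $h\le1/2$. We shall also use the fact that, for nonnegative variables $Y_k$ with $\|Y_k\|_{q_k}\le1$ and $q_k\ge1$,
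\begin{equation}\label{maxfact}
\E\max_kY_k\le e+\sum_k\E\,Y_k\I_{\{Y_k>e\}}\le e+e\sum_ke^{-q_k}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{cover}]
For $i<j$, observation $i$ precedes $j$ if and only if $\ip{x_j-x_i}{\gamma}\ge0$. After a positive rescaling, one coordinate of $\gamma$ equals $\pm1$. The half-spaces $\{z:\ip z\gamma\ge0\}$ thus fall into $2p$ classes of the form $\{\phi_0+\phi\ge0\}$, with $\phi_0$ fixed and $\phi$ in a linear space of dimension $p-1$. Each class has VC dimension at most $p-1$ (Wenocur and Dudley, 1981). By Haussler (1995), a class of VC dimension $d$ has at most $e(d+1)(2e/\delta)^d$ members that are $\delta$-separated in $L^1$ of a probability measure. Apply this to the uniform measure on pairs. A maximal $\delta$-separated subset of $B$ is a $\delta$-net, and it has at most $2ep^2(2e/\delta)^{p-1}\le(120/\delta)^{p-1}$ elements.

Since $K$ has total variation $2K(0)$, for integers $r,r'$ we have
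\[
\sum_{d\in\mathbb Z}|K\{(r-d)/m\}-K\{(r'-d)/m\}|\le2K(0)|r-r'| .
\]
Changing one rank at a time, we bound the sum in the lemma by $4K(0)\sum_i|R_i(\gamma)-R_i(\gamma')|$. The last sum is at most twice the number of discordant pairs.
\end{proof}

\subsection{Uniform bounds}

\begin{lem}\label{chaos}
Let $\xi_i,\widetilde\xi_j$ be independent symmetric variables in $\mathcal H$, let $u_i,\widetilde u_j$ be independent nonnegative variables, and let $g$ be standard normal. Suppose that $\E\|\xi_i\|^{2r}\le\E u_i^{2r}\,\E g^{2r}$ for all integers $r\ge1$, and likewise for $\widetilde\xi_j$ and $\widetilde u_j$. Given a matrix $A$, put $\bar A=(|A_{ij}|u_i\widetilde u_j)$. For even $q\ge2$,
\[
\Big\|\sum_{i,j}A_{ij}\ip{\xi_i}{\widetilde\xi_j}\Big\|_q\le C\sqrt q\,\big\|\,\|\bar A\|_F\big\|_q+Cq\,\big\|\,\|\bar A\|_\op\big\|_q .
\]
\end{lem}

\begin{proof}
Expand the $q$-th power. A term has mean zero unless each $\xi_i$ and each $\widetilde\xi_j$ occurs an even number of times. Bounding inner products by norms shows that the $q$-th moment is at most that of $\sum\bar A_{ij}g_i\widetilde g_j$, where the $g_i,\widetilde g_j$ are independent standard normal. Given $\bar A$, the singular value decomposition turns this into a weighted sum of independent products of two normals. Bernstein's inequality gives the result.
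\end{proof}

Assume $H_0$. For $b\ge0$, let
\[
U_i'=U_i\I_{\{\|U_i\|\le b\}}-\E_X\big(U_i\I_{\{\|U_i\|\le b\}}\big),\qquad U_i''=U_i-U_i' .
\]
Let $S'$ be $S$ computed from the $U_i'$, and put $v^2(\gamma)=\E_XS'(\gamma)^2$. With $\varsigma_b=(1+b)^{1-\nu/4}$, we have $\E\|U_i''\|^4\le C\varsigma_b^4$. Put $\theta=0$ in the conditionally sub-Gaussian case, and $\theta=(L/n)^{1-2/\nu}$ otherwise.

For $k\ge1$, let $\N_k$ be an $h^{4k}$-net of $B_p$ determined by the predictors, with $\ln|\N_k|\le CkL$. Let $\pi_k$ map each direction to a nearest point of $\N_k$. We write $\N=\N_1$ and $\pi=\pi_1$, and arrange that $\gamma_0\in\N$ and $\pi\gamma_0=\gamma_0$.

\begin{lem}\label{num}
Under $H_0$ and Assumptions \ref{D}-(a) and \ref{K}-(a), for $p\ge2$ and $1/n\le h\le1/2$,
\[
\E\max_{\gamma\in B_p}\frac{|S(\gamma)-S'(\pi\gamma)|}{\varsigma_b\sqrt{nmL}+(m+n\theta)L}\le C .
\]
The maximum may also run over any finite set of such pairs $(p,h)$ in which $1/h$ is a power of two.
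\end{lem}

\begin{proof}
Split the numerator into $S(\gamma)-S(\pi\gamma)$ and $(S-S')(\pi\gamma)$. Each term has the form $\sum A_{ij}\ip{\xi_i}{\widetilde\xi_j}$, where $A$ is determined by the predictors and the $\xi_i,\widetilde\xi_i$ are conditionally centered. In the first term $\xi_i=\widetilde\xi_i=U_i$. In the second, by the symmetry of $W$, $\xi_i=U_i''$ and $\widetilde\xi_i=U_i+U_i'$.

Work given the predictors. The decoupling inequality (de la Pe\~na and Gin\'e, 1999, Theorem 3.1.1) states that
\[
\E\Big\|\sum_{i\ne j}g_{ij}(V_i,V_j)\Big\|\le C\,\E\Big\|\sum_{i\ne j}g_{ij}(V_i,\widetilde V_j)\Big\|
\]
for independent $V_i$, an independent copy $(\widetilde V_i)$, and functions $g_{ij}$ with values in a Banach space. Apply it, then symmetrize each sequence. At the cost of a constant factor, we may take the two sequences independent and multiply their terms by independent random signs. We apply Lemma \ref{chaos} to the signs alone, with $u_i=\|\xi_i\|$ and $\widetilde u_j=\|\widetilde\xi_j\|$. Put
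\[
\Theta=\Big(\frac1n\sum_iu_i^4\Big)^{1/4}\Big(\frac1n\sum_j\widetilde u_j^4\Big)^{1/4}.
\]

\emph{The first term.} Here $\E\Theta\le C$. The matrix $W(\gamma)-W(\pi\gamma)$ is a finite sum of links $A=W(\pi_{k+1}\gamma)-W(\pi_k\gamma)$, $k\ge1$. At level $k$ there are at most $e^{CkL}$ links, and Lemma \ref{cover} gives $\sum A_{ij}^4\le Cn^2h^{4k}$. By the Cauchy--Schwarz inequality,
\[
\|\bar A\|_\op\le\|\bar A\|_F\le Cnh^k\Theta .
\]
Use Lemma \ref{chaos} and (\ref{maxfact}) with $q$ of order $kL$. The expected maximum of the first term is at most $C\sum_kkLnh^k\le CmL$.

\emph{The second term.} Here $\E\Theta\le C\varsigma_b$, and $A=W(\gamma)$ with $\gamma\in\N$. Since $\|W\|_\op\le m$, we have $\|\bar A\|_F^2\le Cnm\Theta^2$. Put $y_i=u_i^2+\widetilde u_i^2$. For each $\gamma\in\N$, partition the sample into blocks of $\lceil m\rceil$ consecutive ranks, the last one possibly shorter. This gives at most $e^{CL}$ blocks $I$ in all. The Cauchy--Schwarz inequality and the monotonicity of $K$ yield
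\[
\|\bar A\|_\op\le\max_i\sum_jW_{ij}y_j\le C\Lambda,\qquad\Lambda=\max_I\sum_{j\in I}y_j .
\]
Truncate the $y_j$ at $y_0=(n/L)^{2/\nu}$. As $\E_Xy_j\le C$,
\[
\E_X\exp\Big(y_0^{-1}\sum_{j\in I}y_j\I_{\{y_j\le y_0\}}\Big)\le\exp(Cm/y_0).
\]
The truncated sum therefore has $L^q$ norm at most $C(m+qy_0)$. In the general case, where $\theta=(L/n)^{1-2/\nu}$, we have $Ly_0=n\theta$, and the discarded part is at most $\theta\sum_{j\le n}y_j^{\nu/2}$. By (\ref{maxfact}), $\E\Lambda\le C(m+n\theta)$. Lemma \ref{chaos} and (\ref{maxfact}), with $q$ of order $L$, now bound the expected maximum of the second term by $C\,\E(\sqrt{nmL}\,\Theta+L\Lambda)$, as required.

In the sub-Gaussian case we treat the second term by applying Lemma \ref{chaos} given the predictors only. We have $\E_X\|\widetilde\xi_j\|^{2r}\le C^rr!$ and, by the Cauchy--Schwarz inequality, $\E_X\|U_i''\|^{2r}\le\varsigma_b^2C^rr!$. So we may take $\widetilde u_j=C$ and $u_i=C\iota_i$, with $\iota_i$ independent Bernoulli variables of mean $\varsigma_b^2$. Then $\|\bar A\|_\op\le Cm$ and $\|\bar A\|_F^2\le Cm\sum\iota_i$. Since $\|\sum\iota_i\|_q\le C(n\varsigma_b^2+q)$, the second term has $L^q$ norm at most $C(\varsigma_b\sqrt{qnm}+qm)$ for each $\gamma\in\N$. Conclude by (\ref{maxfact}).

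\emph{Several pairs.} In each use of (\ref{maxfact}), choose $q$ so that the number of variables times $e^{-q}$ is at most $e^{-kL}$, with $k=1$ outside the chain. The sum of $e^{-kL}$ over $k\ge1$, $p\ge2$ and dyadic $h\le1/2$ is finite. The variables $\Theta$ and $n^{-1}\sum y_j^{\nu/2}$ do not depend on $(p,h)$. The same argument therefore bounds the maximum over all the pairs.
\end{proof}

\begin{lem}\label{den}
Under Assumptions \ref{D}-(a) and \ref{K}-(a), with probability tending to one, $\widehat v^2(\gamma)\ge cnm$ for all $p$, all $\gamma$ and all $h\in[C/n,1/2]$. Under the conditions of Lemma \ref{num}, for $b\ge1$,
\[
\E\max_{\gamma\in B_p}|\widehat v^2(\gamma)-v^2(\pi\gamma)|\le Cnm\big(\varsigma_b+b^4\sqrt{hL}\big).
\]
\end{lem}

\begin{proof}
Partition the sample into $J\le C/h$ blocks of at most $c_Km$ consecutive ranks. With $\|\cdot\|_{HS}$ the Hilbert--Schmidt norm,
\[
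\frac{\widehat v^2(\gamma)}{2c_K^2}\ge\sum_I\Big\|\sum_{i\in I}U_i\otimes U_i\Big\|_{HS}^2-\sum_i\|U_i\|^4
\ge\frac1J\Big\|\sum_iU_i\otimes U_i\Big\|_{HS}^2-\sum_i\|U_i\|^4 .
\]
The two sums on the right do not involve the ordering. Since $\|\E(U\otimes U)\|_{HS}^2=\E\ip{U_1}{U_2}^2\ge1/C_0$ and $\nu>4$, the law of large numbers gives the lower bound $cnm-Cn$. This proves the first claim.

Let $\widetilde v^2$ be $\widehat v^2$ computed from the $U_i'$, so that $\E_X\widetilde v^2=v^2$. With $y_i=\|U_i\|+\|U_i'\|$,
\[
|\ip{U_i}{U_j}^2-\ip{U_i'}{U_j'}^2|\le y_iy_j\big(\|U_i''\|y_j+y_i\|U_j''\|\big).
\]
Hence $\max|\widehat v^2-\widetilde v^2|\le Cm(\sum\|U_i''\|^2y_i^2)^{1/2}(\sum y_j^4)^{1/2}$, whose mean is at most $Cnm\varsigma_b$. By Lemma \ref{cover}, $|\widetilde v^2(\gamma)-\widetilde v^2(\pi\gamma)|\le Cb^4n^2h^4$. Finally, changing one $U_i$ changes $\widetilde v^2(\gamma)$ by at most $Cb^4m$. McDiarmid's bounded differences inequality gives $\E_X\max_\N|\widetilde v^2-v^2|\le Cb^4m\sqrt{nL}$. It remains to use $1/n\le h$.
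\end{proof}

\subsection{A Gaussian comparison}

\begin{lem}\label{gauss}
Let $\xi_1,\dots,\xi_n$ be independent and centered in $\mathcal H$, with $\|\xi_i\|\le b$ and $b\ge1$. Let $A^1,\dots,A^N$ be symmetric matrices with zero diagonal such that, for some $h\ge1/n$ and all $i,k$,
\[
\sum_j|A^k_{ij}|\le C_1\sqrt h,\qquad\sum_j(A^k_{ij})^2\le C_1/n .
\]
Let $Q_k=\sum A^k_{ij}\ip{\xi_i}{\xi_j}$, let $\Sigma$ be the covariance of $Q$, and let $G\sim N(0,\Sigma')$. If $\ell\ge\max(2,\ln N)$, $0<\eta\le\sqrt\ell$ and $\mu\in\R^N$, then
\[
\Pb\{\max_k(Q_k-\mu_k)\le0\}\le\Pb\{\max_k(G_k-\mu_k)\le\eta\}+C\Big(\frac{\ell}{\eta^2}\Big)^{3/2}\big(b^6\sqrt{h\ell}+|\Sigma-\Sigma'|_\infty\big),
\]
where $C$ depends only on $C_1$. The same holds with $Q$ and $G$ exchanged.
\end{lem}

\begin{proof}
Put $\beta=2\ell/\eta$. We may assume that $h\ell\le1$ and $\beta b^2\sqrt h\le2$, since otherwise the error term exceeds one. Let $Y_{ki}=\sum_jA^k_{ij}\xi_j$, so that $\|Y_{ki}\|\le Cb\sqrt h$. Replacing $\xi_i$ by an independent copy $\xi_i'$ changes $Q$ by the vector $\Delta_i$ with entries $\Delta_{ik}=2\ip{\xi_i'-\xi_i}{Y_{ki}}$. Thus $|\Delta_i|_\infty\le Cb^2\sqrt h$ and $\sum_i\E(\Delta_i\mid\xi)=-2Q$. Define
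\[
\Gamma_{kl}=\frac14\sum_i\E(\Delta_{ik}\Delta_{il}\mid\xi)=\sum_i\big\langle Y_{ki},\{\E(\xi_i\otimes\xi_i)+\xi_i\otimes\xi_i\}Y_{li}\big\rangle,\qquad D_k=\sum_i\|Y_{ki}\|^2 .
\]
Then $\E\Gamma=\Sigma$, $\E D_k\le Cb^2$ and $\Gamma_{kk}\le2b^2D_k$.

\emph{Concentration of $\Gamma$.} We use Theorem 2 of Boucheron \emph{et al.} (2005) in the following form. Let $Z$ be a function of independent variables, and let $V$ be a function of the same variables that bounds the sum of the squared changes of $Z$ under single replacements. Then $\|Z-\E Z\|_q\le C\sqrt q\,\|V^{1/2}\|_q$ for $q\ge2$.

Replacing $\xi_j$ changes $D_k$ by at most $Cb\sum_i|A^k_{ij}|\|Y_{ki}\|+Cb^2/n$. The matrix $(|A^k_{ij}|)$ has spectral norm at most $C_1\sqrt h$, so we may take $V=Cb^2h(D_k+b^2)$. It follows that
\[
\|D_k\|_\ell\le Cb^2+Cb\sqrt{h\ell}\,(\|D_k\|_\ell+b^2)^{1/2},
\]
and hence $\|D_k\|_\ell\le Cb^2$. Similarly, replacing $\xi_j$ changes $\Gamma_{kl}$ by at most
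\[
Cb^3\sum_i\big(|A^k_{ij}|\|Y_{li}\|+|A^l_{ij}|\|Y_{ki}\|\big)+Cb^4/n+2b^2\|Y_{kj}\|\|Y_{lj}\|,
\]
which gives $V=Cb^6h(D_k+D_l+b^2)$. Taking $q=\ell$ and using $N^{1/\ell}\le e$, we obtain
\begin{equation}\label{Gam}
\E|\Gamma-\Sigma|_\infty\le Cb^4\sqrt{h\ell},\qquad\E\max_k\Gamma_{kk}\le Cb^4 .
\end{equation}

\emph{Interpolation.} Let $\psi(x)=\beta^{-1}\ln\sum_ke^{\beta(x_k-\mu_k)}$. It exceeds $\max(x_k-\mu_k)$ by an amount in $[0,\eta/2]$. Let $g:\R\to[0,1]$ equal one on $(-\infty,\eta/2]$ and zero on $[\eta,\infty)$, with $|g^{(r)}|\le C\eta^{-r}$ for $r\le3$. It suffices to bound $|\E\phi(Q)-\E\phi(G)|$ for $\phi=g\circ\psi$.

The numbers $w_k(x)=\partial_k\psi(x)$ are probability weights, and $w_k(x+y)\le e^{2\beta|y|_\infty}w_k(x)$. The $r$-th derivative of $\psi$ in the direction $y$ is $\beta^{r-1}$ times the $r$-th cumulant of $(y_k)$ under these weights. Therefore
\[
\sum_{k,l}|\partial_{kl}\phi|\le\frac{C\beta}{\eta},\qquad|\nabla^3\phi(x)[y,y,y]|\le\frac{C\beta^2}{\eta}\,|y|_\infty\sum_kw_k(x)y_k^2 .
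\]
For a bounded vector function $H$, the exchangeability of $\xi_i$ and $\xi_i'$ gives
\[
\E\ip{Q}{H(Q)}=\frac14\sum_i\E\ip{\Delta_i}{H(Q+\Delta_i)-H(Q)} .
\]
Take $G$ independent of the rest, and put $V_u=\sqrt u\,Q+\sqrt{1-u}\,G$. The last identity and Gaussian integration by parts yield
\[
\frac{d}{du}\E\phi(V_u)=\frac18\sum_i\int_0^1\E\,\nabla^2\phi(V_u+t\sqrt u\,\Delta_i)[\Delta_i,\Delta_i]\,dt-\frac12\sum_{k,l}\Sigma'_{kl}\,\E\,\partial_{kl}\phi(V_u).
\]
As $\beta|\Delta_i|_\infty\le C$, the weights along each segment are at most $Cw_k(V_u)$, and $w_k(V_u)$ does not involve $\xi_i'$. Replacing the argument of $\nabla^2\phi$ by $V_u$ thus shows that
\[
\Big|\frac{d}{du}\E\phi(V_u)\Big|\le\frac{C\beta}{\eta}\,\E|\Gamma-\Sigma'|_\infty+\frac{C\beta^2}{\eta}\,b^2\sqrt h\;\E\max_k\Gamma_{kk}.
\]
Insert (\ref{Gam}) and integrate over $u$.
\end{proof}

\subsection{Proofs of the results on the level}

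\begin{proof}[Proof of Theorem \ref{null}]
Take $b=0$, so that $S'=0$. Lemmas \ref{num} and \ref{den} give
\[
\max|T(\gamma)|=O_\Pb(t_n+\theta L/\sqrt h),
\]
and $\theta L/\sqrt h=o(t_n)$ by Assumption \ref{D}-(b).

\emph{Reduction to a finite set.} Suppose that $hL\to0$. Take $b=(hL)^{-1/24}$ and put
\[
\omega=\varsigma_b+(hL)^{1/4}+\theta\sqrt{L/h}.
\]
Then $\omega\to0$ by Assumption \ref{D}-(b). Since $1/n\le h$, we also have, without using that assumption,
\begin{equation}\label{omega}
\omega\le CL^2h^{\kappa_0},\qquad\kappa_0=\min\{1/4,\ (\nu-4)/96,\ 1/2-2/\nu\}.
\end{equation}
By Lemma \ref{den}, the event $\{\min_\N v^2\ge cnm\}$ has probability tending to one. It depends only on the predictors, and we work on it. For $\gamma\in\N$, put $Q(\gamma)=S'(\gamma)/v(\gamma)$. Since
\[
T(\gamma)-Q(\pi\gamma)=T(\gamma)\Big\{1-\frac{\widehat v(\gamma)}{v(\pi\gamma)}\Big\}+\frac{S(\gamma)-S'(\pi\gamma)}{v(\pi\gamma)},
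\]
the two lemmas give
\begin{equation}\label{reduce}
\max_{\gamma\in B_p}|T(\gamma)-Q(\pi\gamma)|=O_\Pb(\omega\sqrt L).
\end{equation}
Given the predictors, let $G$ be a centered Gaussian vector with the covariance $\Sigma$ of $Q$. Its coordinates have variance one. Lemma \ref{gauss} applies to the matrices $W(\gamma)/v(\gamma)$, with $\ell=CL$ and $2b$ in place of $b$. Its error term is at most
\begin{equation}\label{err}
C(L/\eta^2)^{3/2}\omega .
\end{equation}

\emph{The constant.} Fix a small $\epsilon>0$, and let $\N_0$ be an $\epsilon h$-net of $\N$ given by Lemma \ref{cover}. Then $\ln|\N_0|\le\{1+o(1)\}L$. If $\tau(\gamma,\gamma')\le\epsilon h$, the same lemma gives $\E_X\{S'(\gamma)-S'(\gamma')\}^2\le C\epsilon nm$. Hence $\E_X\{G(\gamma)-G(\gamma')\}^2\le C\epsilon$. Apply one union bound over $\N_0$ and another over the at most $e^{CL}$ increments from $\N_0$ to $\N$. With probability tending to one,
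\[
\max_\N G\le(1+\epsilon)\sqrt{2L}+C\sqrt{\epsilon L}.
\]
For $\eta=\epsilon\sqrt L$, the error (\ref{err}) tends to zero, so this bound passes to $Q$, and by (\ref{reduce}) to $M_n$. As $\epsilon$ is arbitrary, $M_n\le\{1+o_\Pb(1)\}\sqrt{2L}$.

\emph{The normal limit.} For any $p$, apply the reduction to the two-dimensional scores $(\ip{x_i}{\gamma_0},0)$ and the single direction $(1,0)$. Now $L=\ln(1/h)$, so by (\ref{omega}) both $\omega\sqrt L$ and (\ref{err}) tend to zero for fixed $\eta$. Thus $T(\gamma_0)$ is asymptotically standard normal. In cases (i) and (ii), $\Pb\{M_n\le T(\gamma_0)+\alpha_n\}\to1$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boot}]
Take $\kappa=\kappa_0/30$. Then $L\le h^{-2\kappa}$ for large $n$, so $hL\to0$ and, by (\ref{omega}), $\omega L^{12}\to0$. In particular Assumption \ref{D}-(b) holds. With $\eta=L^{-3}$, the right side of (\ref{reduce}) is $o_\Pb(\eta)$ and the error (\ref{err}) tends to zero.

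The proofs of Lemmas \ref{num} and \ref{den} use only conditional centering, the moment bounds and the boundedness of $U_i'$. They apply to $\zeta_iU_i$ and $\zeta_iU_i'$, with the same $v$. Hence (\ref{reduce}) holds, under the joint law of data and multipliers, for the bootstrap versions $T^*$ and $Q^*$. Given the data, $Q^*$ satisfies the conditions of Lemma \ref{gauss} and has covariance
\[
\widehat\Sigma_{\gamma\gamma'}=\frac{2}{v(\gamma)v(\gamma')}\sum_{i,j}W_{ij}(\gamma)W_{ij}(\gamma')\ip{U_i'}{U_j'}^2 .
\]
We have $\E_X\widehat\Sigma=\Sigma$, and bounded differences give $\E_X|\widehat\Sigma-\Sigma|_\infty\le Cb^4\sqrt{L/n}\le C\omega$. So $Q$ and $Q^*$ can both be compared with the same vector $G$.

Let $H$ be the distribution function, given the predictors, of the statistic obtained from $G$ by the rule defining $T_n$. This statistic always equals one of finitely many standard normal variables, so $H$ is continuous. With $T_0=T(\gamma_0)$,
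\[
\I_{\{T_n\le t\}}=\I_{\{M_n\le t\}}+\I_{\{T_0\le t,\ M_n-T_0\le\alpha_n\}}-\I_{\{M_n\le t,\ M_n-T_0\le\alpha_n\}}.
\]
Each event on the right is given by upper bounds on variables $T(\gamma)$ and $T(\gamma)-T(\gamma_0)$. Lemma \ref{gauss} also applies to the differences $Q(\gamma)-Q(\gamma_0)$. Up to an $o_\Pb(1)$ uniform in $t$, the conditional probability of each event therefore lies between those of its Gaussian analogues with all thresholds moved by $\pm2\eta$. The same is true in the bootstrap.

To remove these shifts we use Nazarov's inequality (Chernozhukov, Chetverikov and Kato, 2017, Lemma A.1). It says that the maximum of at most $N\ge2$ jointly normal centered variables, with standard deviations at least $\sigma$, falls in a given interval of length $\eta$ with probability at most $C\eta\sqrt{\ln N}/\sigma$. This handles $\max G$ and $G(\gamma_0)$.

Suppose that $\alpha_n\ge1/L$. The differences $G(\gamma)-G(\gamma_0)$ with standard deviation below $c\alpha_n/\sqrt L$ all stay below $\alpha_n/2$, except with probability $e^{-L}$. The maximum of the others lies within $2\eta$ of $\alpha_n$ with probability at most $C\eta L/\alpha_n\le C/L$. Suppose instead that $\alpha_n<1/L$. Then $|T_n-M_n|\le1/L$, and likewise for the Gaussian and bootstrap versions. Only the maxima need to be compared, and a shift by $1/L$ costs $CL^{-1/2}$.

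In both cases, $\Pb_X(T_n\le t)$ and $\Pb^*(T_n^*\le t)$ differ from $H(t)$ by $o_\Pb(1)$, uniformly in $t$. For every small $\epsilon>0$, the bootstrap quantile then lies between the $(1-a\pm\epsilon)$-quantiles of $H$ with probability tending to one. These quantiles depend only on the predictors, so the rejection probability tends to $a$.
\end{proof}

\subsection{Proofs of the power results and the lower bounds}

\begin{proof}[Proof of Lemma \ref{power}]
Put $\rho=\|f\|_2$, $e_i=U_i-f(Z_i)$ and $\sigma_i^2=\E(\|U_i\|^2\mid Z_i)$, so that $\E\sigma_i^4\le C_0$. For two sequences $y,y'$ in $\mathcal H$, write $[y,y']=\sum W_{ij}\ip{y_i}{y_j'}$. We identify a function with the sequence of its values at the $Z_i$. Almost surely $W$ is determined by the $Z_i$, and
\[
S(\gamma)=[f,f]+2[f,e]+[e,e].
\]
Given the $Z_i$, the last two terms are centered. The variance of $[e,e]$ is at most $Cm\sum\sigma_i^4$. That of $[f,e]$ is at most
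\[
m\sum_{i,j}W_{ij}\sigma_j^2\|f(Z_i)\|^2\le Cm\Big(m\sum_j\sigma_j^4\Big)^{1/2}\sum_i\|f(Z_i)\|^2 .
\]
Relative to $nm\rho^2$, these terms are of orders $(nh^{1/2}\rho^2)^{-1}\le\epsilon$ and $(nh^{1/2}\rho^2)^{-1/2}\le\sqrt\epsilon$ in probability. Since $\|W\|_\op\le m$, we also have $\E\,|[f,f]-[f_J,f_J]|\le2\epsilon nm\rho^2$.

Let $\bar f_l$ be the value of $f_J$ on the $l$-th subinterval, and let $N_l$ be the number of $Z_i$ in it. These $Z_i$ have consecutive ranks. Writing $2\ip{y}{y'}=\|y\|^2+\|y'\|^2-\|y-y'\|^2$, we get
\[
[f_J,f_J]\ge cm\sum_i\|f_J(Z_i)\|^2-4\sum_l\|\bar f_l\|^2\sum_{d\ge1}\min(d,N_l)K(d/m).
\]
The first sum has mean $n\|f_J\|_2^2\ge(1-\epsilon^2)n\rho^2$ and variance at most $nJ\rho^4\le\epsilon n^2\rho^4$. As $\E N_l=n/J$ and $Jh\le\epsilon$, the subtracted term has mean at most
\[
4n\rho^2\sum_{d\ge1}\min(\epsilon d/m,1)K(d/m)\le4nm\rho^2\Big(\sqrt\epsilon+\int_{\epsilon^{-1/2}-1}^\infty K\Big).
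\]
For small $\epsilon$, Markov's inequality thus gives $S(\gamma)\ge cnm\rho^2$ with probability at least $1-\eta/2$. Finally $\widehat v^2(\gamma)\le Cm\sum\|U_i\|^4$, which is at most $Cnm/\eta$ with probability at least $1-\eta/2$. Reducing $\epsilon$ if necessary gives the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{directional}]
In the revealing direction, the link is $r_n$ times a fixed nonzero element of $L^2$. Given $\eta$, a fixed large $J$ therefore satisfies $\|f-f_J\|_2\le\epsilon\|f\|_2$. The other conditions of Lemma \ref{power} hold for large $n$. Use $T_n\ge T(\widetilde\gamma)-\alpha_n$.
\end{proof}

\medskip
For the lower bounds, let $P_0$ be a Gaussian null model. Constants may now also depend on the law of $U$ and on $s$. An affine change of the scores permutes the directions and preserves the ranks, so we assume that $x_1\sim N(0,I_p)$. Let $\Phi$ be the standard normal distribution function.

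Choose $u_0\in\mathcal H$ with $\E|\ip U{u_0}|>0$. Let $\psi(U)$ be $\frac14\operatorname{sign}\ip U{u_0}$ minus its mean. Then $|\psi|\le1/2$ and $u_1=\E\{U\psi(U)\}\ne0$. Let $\varphi$ be a smooth nonzero function with support in $(0,1)$, with $|\varphi|\le1$ and $\int\varphi=0$. For an integer $k\ge2$ and $y\in\R^k$, put
\[
\varphi_y(z)=\sum_{l=1}^ky_l\,\varphi\big(4k|z-1/2|-l+1\big),\qquad z\in[0,1].
\]
For $0<\lambda\le1$, $\gamma\in\Sp$ and $\xi\in\{-1,1\}^k$, let $P_{\gamma,\xi}$ have density
\[
1+\lambda\,\varphi_\xi\big(\Phi(\ip{x_1}{\gamma})\big)\,\psi(U_1)\in[1/2,3/2]
\]
with respect to $P_0$. The law of $X$ is unchanged, and $P_{\gamma,\xi}$ is a single-index model with link $f=\lambda\varphi_\xi u_1$. This link satisfies
\begin{equation}\label{bumps}
c\lambda\le\|f\|_2\le C\lambda,\qquad\|f'\|_2\le Ck\|f\|_2,\qquad f/(C\lambda k^s)\in\mathcal C^s .
\end{equation}

\begin{lem}\label{mixture}
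Let $L_k=(p-1)\ln k$ and $0<\epsilon\le c$, and suppose that $\lambda^2=\epsilon(\sqrt{kL_k}+L_k)/n\le1$. Let $\bar P$ be the average of $P_{\gamma,\xi}^{\otimes n}$ over uniform $\gamma$ and $\xi$. The total variation distance between $\bar P$ and $P_0^{\otimes n}$ is at most $C\sqrt\epsilon$.
\end{lem}

\begin{proof}
Fix $\gamma,\gamma'$ and put $r=\ip\gamma{\gamma'}$. Define the symmetric matrix $A$ by
\[
y^\top Ay'=\E\,\varphi_y\big(\Phi(\ip{x_1}\gamma)\big)\,\varphi_{y'}\big(\Phi(\ip{x_1}{\gamma'})\big).
\]
Let $c_j$ be the coefficients of $\varphi_y\circ\Phi$ on the orthonormal Hermite polynomials $H_j$. This function is even and centered, so only even $j\ge2$ occur. By Mehler's formula, $y^\top Ay=\sum r^jc_j^2\ge0$. Moreover $\sum c_j^2\le|y|^2/k$.

The primitive of $\varphi_y$ vanishes outside $[1/4,3/4]$, and its squared $L^2$ norm is at most $|y|^2/k^3$. Integration by parts therefore gives, for a standard normal $g$ and any polynomial $P$,
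\[
|\E\,\varphi_y(\Phi(g))P(g)|\le C|y|\,k^{-3/2}\{\E P'(g)^2\}^{1/2}.
\]
Take $P=\sum_{1\le j\le J}c_jH_j/j$ and let $J\to\infty$. This shows that $\sum c_j^2/j\le C|y|^2/k^3$. Since $jr^j\le2r^2/(1-r^2)$ for even $j\ge2$,
\[
k\|A\|_\op\le\beta:=\min\Big\{1,\frac{Cr^2}{k^2(1-r^2)}\Big\}.
\]
Considering separately $1-r^2\le1/k$ and $1-r^2>1/k$, we deduce that
\begin{equation}\label{betalog}
\beta\ln k\le C\ln\frac1{1-r^2}.
\end{equation}

Under $P_0^{\otimes n}$, the mean of the product of the likelihood ratios for $(\gamma,\xi)$ and $(\gamma',\xi')$ is
\[
\big(1+\lambda^2\,\E\psi^2\;\xi^\top A\xi'\big)^n\le\exp\big(n\lambda^2\,\E\psi^2\;\xi^\top A\xi'\big).
\]
Put $z=n\lambda^2\beta$. The right side is at most $e^z$. Its average over $\xi'$ is also at most $\exp(n^2\lambda^4|A\xi|^2/2)\le\exp(z^2/k)$. Use the first bound if $L_k\ge k$, and the second otherwise. In both cases the average over $\xi,\xi'$ is at most $\exp(2\epsilon L_k\beta)$, which by (\ref{betalog}) is at most $(1-r^2)^{-C\epsilon(p-1)}$.

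For independent uniform directions, $r^2$ has the beta law with parameters $1/2$ and $(p-1)/2$. Hence
\[
\E(1-r^2)^{-(p-1)/4}=\frac{\mathrm B(1/2,(p-1)/4)}{\mathrm B(1/2,(p-1)/2)},
\]
which is bounded over $p\ge2$ because it tends to $\sqrt2$. By Jensen's inequality, the likelihood ratio of $\bar P$ has second moment at most $1+C\epsilon$ for small $\epsilon$. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Let $\epsilon_0$ be given by Lemma \ref{power} for $\eta/2$ and the fourth moment bound of the laws $P_{\gamma,\xi}$. Take $J=\lfloor\epsilon_0/h\rfloor$ and $k=\lfloor c\epsilon_0J\rfloor$, with $c$ small. By (\ref{bumps}),
\[
\|f-f_J\|_2\le J^{-1}\|f'\|_2\le\epsilon_0\|f\|_2 .
\]
Here $k$ is of order $1/h$ and $L_k\sim L$. Choose $\epsilon$ in Lemma \ref{mixture} so that $C\sqrt\epsilon\le\eta/2$. The condition $\lambda\le1$ holds for small $\epsilon$, because $k\le n$ and $L_k\le L\le n$. Now $nh^{1/2}\|f\|_2^2$ is of order $t_n$, which tends to infinity. By Lemma \ref{power}, for some $c'>0$, $M_n\ge c't_n$ with probability at least $1-\eta/2$ under each $P_{\gamma,\xi}$, and hence under $\bar P$. The same event has probability at least $1-\eta$ under $P_0$.

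(b) Only the lower bound remains to be proved. Put $\sigma=h\ln(1/h)$. By a volume argument, the unit ball of $\R^{p-1}$ contains $\lceil(2\sigma)^{-(p-1)}\rceil$ points $y$ at mutual distances at least $2\sigma$. Let $\N$ consist of the normalized vectors $(1,y)$. Then $\ln|\N|\sim L$, and the sine of the angle between two of its elements is at least $\sigma$. We claim that
\begin{equation}\label{overlap}
\max_{\gamma\ne\gamma'\in\N}O(\gamma,\gamma')=o_\Pb(nm),\qquad O(\gamma,\gamma')=\sum_{i,j}W_{ij}(\gamma)W_{ij}(\gamma').
\end{equation}

Let $d=|\Phi(\ip{x_1}\gamma)-\Phi(\ip{x_2}\gamma)|$, and define $d'$ likewise from $\gamma'$. Given $x_1,x_2$, the variable $|R_1(\gamma)-R_2(\gamma)|-1$ is binomial with parameters $n-2$ and $d$. Chernoff's bound gives
\[
\E\{W_{12}(\gamma)\mid x_1,x_2\}\le K\{d/(3h)\}+K(0)e^{-nd/10}.
\]
The density of $d$ is at most $2$. So, for fixed $A>0$, the event $\{\max(d,d')>Ah\}$ contributes at most $Ch\int_{A/3}^\infty K+o(h)$ to $\E W_{12}(\gamma)W_{12}(\gamma')$.

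Given $x_1$ and $\ip{x_2}\gamma$, the variable $\ip{x_2}{\gamma'}$ is normal with standard deviation at least $\sigma$. If $|\ip{x_1}{\gamma'}|\le z$ and $h$ is small, the event $\{d'\le Ah\}$ confines it to an interval of length $C_zAh$. Thus
\[
\Pb(d\le Ah,\ d'\le Ah)\le2Ah\{C_zAh/\sigma+2\Phi(-z)\}.
\]
Let $n$, then $z$, then $A$ tend to infinity. This gives $\E O(\gamma,\gamma')=o(nm)$, uniformly over the pairs.

Changing one $x_i$ changes $O(\gamma,\gamma')$ by at most $Cm$. Indeed, row and column $i$ of $W$ contribute $Cm$. Another entry changes only if the old or the new position of $i$ lies between its two indices. At most $r$ pairs at rank distance $r$ straddle a given position, and
\[
\sum_{r\ge1}r\,[K(r/m)-K\{(r+1)/m\}]\le m .
\]
By bounded differences, a deviation of size $\epsilon nm$ has probability at most $2e^{-c\epsilon^2n}$. Since $L=o(1/h)=o(n)$, a union bound proves (\ref{overlap}).

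Apply the reduction (\ref{reduce}) with $\N$ as the set of directions and as its own net. As $U$ is independent of $X$, the correlation between $G(\gamma)$ and $G(\gamma')$ is $O(\gamma,\gamma')/\sum W_{ij}^2(\gamma)$. By (\ref{overlap}), all these correlations are below any fixed $\epsilon>0$ with probability tending to one. By Slepian's lemma, $\max G$ then stochastically dominates $\sqrt\epsilon\,g_0+\sqrt{1-\epsilon}\,\max_{1\le k\le|\N|}g_k$, where the $g_k$ are independent standard normal. The latter variable is $\{\sqrt{1-\epsilon}+o_\Pb(1)\}\sqrt{2L}$. Use (\ref{err}) with $\eta=\epsilon\sqrt L$, then (\ref{reduce}), and let $\epsilon\to0$.

Under either condition on the penalty, $T_n\ge M_n-\alpha_n\to\infty$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimax}]
Write $\asymp$ for equality up to constant factors, and put $h=(\rho_n^*)^{1/s}$. For large $n$,
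\[
p/n\le(\rho_n^*)^2\le2(p/n)^{2s/(4s+1)} .
\]
Hence $h\to0$ and $L\asymp p\ln(n/p)$. Considering each term of (\ref{rate}) in turn as the larger one, we find
\begin{equation}\label{balance}
nh^{1/2}(\rho_n^*)^2\asymp t_n .
\end{equation}

(a) We have $nh\ge n^{1-2/(4s+1)}\to\infty$. If $s\ge1$, then $nh^2\ge n(\rho_n^*)^2\ge cL$. So Assumptions \ref{D} and \ref{K} hold under the null hypothesis, and Theorem \ref{null} gives the level.

Every nonzero $f\in\mathcal C^s$ satisfies
\begin{equation}\label{approx}
\|f-f_J\|_2\le C\|f\|_2\big(J\|f\|_2^{1/s}\big)^{-\min(s,1)} .
\end{equation}
For $s\le1$ this is immediate. For $s>1$, split $[0,1]$ into equal intervals of length $t\asymp\|f\|_2^{1/s}$, and let $P$ be the Taylor polynomial of $f$ of degree $\lceil s\rceil-1$ on each. Then $\|f-P\|\le t^s$ and $\|f'-P'\|\le t^{s-1}$ pointwise, while $\|P'\|_2\le C\|P\|_2/t$ by the equivalence of norms on polynomials. Thus $\|f'\|_2\le C\|f\|_2^{1-1/s}$, and (\ref{approx}) follows from $\|f-f_J\|_2\le J^{-1}\|f'\|_2$.

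For a law in $\mathcal A(p,s,\rho_n)$, put $\mu=\|f\|_2^{1/s}/h$, which tends to infinity uniformly, and take $J=\lceil1/(h\sqrt\mu)\rceil$. Then $Jh\to0$ and $J\|f\|_2^{1/s}\ge\sqrt\mu\to\infty$. By (\ref{approx}), (\ref{balance}) and Lemma \ref{power}, for every $\eta>0$ there is $c'>0$ such that, for large $n$,
\begin{equation}\label{big}
\Pb\{M_n\ge c't_n(\rho_n/\rho_n^*)^2\}\ge1-\eta
\end{equation}
uniformly over the class. Conclude with $T_n\ge M_n-\alpha_n$.

(b) Apply Lemma \ref{mixture} with $k=\lceil1/h\rceil$ and a small fixed $\epsilon$. By (\ref{balance}), $\lambda\asymp\sqrt\epsilon\,\rho_n^*$. By (\ref{bumps}), the links belong to $\mathcal C^s$, and their norms exceed $\rho_n$ for large $n$. So all the $P_{\gamma,\xi}$ lie in $\mathcal A(p,s,\rho_n)$, and the sum of the two error probabilities is at least $1-C\sqrt\epsilon$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adapt}]
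(a) On $\mathcal P_n$ we have $nh\ge\sqrt{n\ln2}$ and $\theta\le\sqrt{L/n}\le h$. With $b=0$, the denominator in Lemma \ref{num} is therefore at most $2\sqrt{nm}\,t_n$. Combine the simultaneous bound of that lemma with the first part of Lemma \ref{den} and Markov's inequality.

(b) Choose a dyadic $h$ between $A(\rho_n^*)^{1/s}$ and $2A(\rho_n^*)^{1/s}$. For a large constant $A$ we have $L\le nh^2$, so $(p,h)\in\mathcal P_n$ for large $n$. The proof of (\ref{big}) is unaffected by this constant factor in $h$, and it gives $M_n(p,h)/t_n(p,h)\to\infty$ in probability, uniformly.

(c) Fix $p\ge2$ at least as large as the dimension of the revealing vector. Given $\eta$, choose a fixed $J$ as in the proof of Corollary \ref{directional}, and a fixed dyadic $h\le\min(\epsilon/J,1/2)$. For large $n$, the pair $(p,h)$ belongs to $\mathcal P_n$ and Lemma \ref{power} applies. Since $t_n(p,h)$ is constant, $\mathcal T_n\ge c'nr_n^2$ with probability at least $1-\eta$, for some $c'>0$.
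\end{proof}

\newpage
\begin{center}{\small REFERENCES}\end{center}

{\footnotesize
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}

\item \textsc{Bierens, H.J.} (1990). A consistent conditional moment test of functional form. \textsl{Econometrica} \textbf{58}, 1443--1458.

\item \textsc{Boucheron, S., Bousquet, O., Lugosi, G., and Massart, P.} (2005). Moment inequalities for functions of independent random variables. \textsl{Ann. Probab.} \textbf{33}, 514--560.

\item \textsc{Chernozhukov, V., Chetverikov, D., and Kato, K.} (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \textsl{Ann. Statist.} \textbf{41}, 2786--2819.

\item \textsc{Chernozhukov, V., Chetverikov, D., and Kato, K.} (2017). Central limit theorems and bootstrap in high dimensions. \textsl{Ann. Probab.} \textbf{45}, 2309--2352.

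\item \textsc{Damian, A., Pillaud-Vivien, L., Lee, J.D., and Bruna, J.} (2024). Computational-statistical gaps in Gaussian single-index models. arXiv:2403.05529.

\item \textsc{de la Pe\~na, V.H., and Gin\'e, E.} (1999). \textsl{Decoupling: From Dependence to Independence}. Springer, New York.

\item \textsc{Guerre, E., and Lavergne, P.} (2002). Optimal minimax rates for nonparametric specification testing in regression models. \textsl{Econometric Theory} \textbf{18}, 1139--1171.

\item \textsc{Haussler, D.} (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \textsl{J. Combin. Theory Ser. A} \textbf{69}, 217--232.

\item \textsc{Horowitz, J.L., and Spokoiny, V.G.} (2001). An adaptive, rate-optimal test of a parametric mean-regression model against a nonparametric alternative. \textsl{Econometrica} \textbf{69}, 599--631.

\item \textsc{Imai, S., and Koike, Y.} (2025). Gaussian approximation for high-dimensional $U$-statistics with size-dependent kernels. arXiv:2504.10866.

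\item \textsc{Ingster, Yu.I., and Suslina, I.A.} (2003). \textsl{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, New York.

\item \textsc{Johansen, S., and Johnstone, I.M.} (1990). Hotelling's theorem on the volume of tubes: some illustrations in simultaneous inference and data analysis. \textsl{Ann. Statist.} \textbf{18}, 652--684.

\item \textsc{Koike, Y.} (2019). Gaussian approximation of maxima of Wiener functionals and its application to high-frequency data. \textsl{Ann. Statist.} \textbf{47}, 1663--1687.

\item \textsc{Lavergne, P., and Patilea, V.} (2008). Breaking the curse of dimensionality in nonparametric testing. \textsl{J. Econometrics} \textbf{143}, 103--122.

\item \textsc{Lee, C.E., Zhang, X., and Shao, X.} (2020). Testing conditional mean independence for functional data. \textsl{Biometrika} \textbf{107}, 331--346.

\item \textsc{Lin, Q., Zhao, Z., and Liu, J.S.} (2018). Global testing under sparse alternatives for single index models. arXiv:1805.01820.

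\item \textsc{Maistre, S., and Patilea, V.} (2014). Testing for the significance of functional covariates in regression models. arXiv:1406.6227.

\item \textsc{Patilea, V., S\'anchez-Sellero, C., and Saumard, M.} (2012). Projection-based nonparametric goodness-of-fit testing with functional covariates. arXiv:1205.5578.

\item \textsc{Patilea, V., S\'anchez-Sellero, C., and Saumard, M.} (2016). Testing the predictor effect on a functional response. \textsl{J. Amer. Statist. Assoc.} \textbf{111}, 1684--1695. arXiv:1209.2085.

\item \textsc{Takeishi, S.} (2026). Gradient descent updates for a projection-based test of regression specification. arXiv:2612.40192.

\item \textsc{Wenocur, R.S., and Dudley, R.M.} (1981). Some special Vapnik--Chervonenkis classes. \textsl{Discrete Math.} \textbf{33}, 313--318.

\end{list}}

\end{document}
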